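\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bs}{\mathrm{bs}}
\newcommand{\wbs}{\mathrm{wbs}}
\newcommand{\ordim}{\mathrm{or}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{On a short proof of the certificate bound\\ for parity decision trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Zhang and Shi proved that the parity decision tree complexity of a Boolean function is at most the product of its $0$- and $1$-parity certificate complexities. We give a simpler proof, whose only tool is that $\F_2^m$ contains at most $m$ linearly independent vectors. The same proof shows that the $0$-parity certificate complexity can be replaced by the largest dimension of a coset on which the function is an OR. It follows that parity decision tree complexity is at most the cube of parity block sensitivity.
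\end{abstract}

\section{Introduction and summary of results}\label{sec:intro}

A basic fact about decision trees is that a function is easy to compute if both of its values are easy to certify. This section recalls that fact and its version for parity queries, and then describes what is new here.

Throughout, $f:\{0,1\}^n\to\{0,1\}$ is a non-constant function (a constant one needs no queries), and $\{0,1\}^n$ is identified with $\F_2^n$. A \emph{$b$-input} is an $x$ with $f(x)=b$. Write $D(f)$ for the decision tree complexity of $f$, $C^0(f)$ and $C^1(f)$ for its certificate complexities, and $\bs(f)$ for its block sensitivity; see the survey \cite{BdW}. The inequality $D(f)\le C^0(f)C^1(f)$ goes back to \cite{BI,HH,Tardos}. Beals, Buhrman, Cleve, Mosca and de Wolf \cite{BBCMW} proved the related bound
\begin{equation}\label{eqn:beals}
D(f)\le C^1(f)\,\bs(f).
\end{equation}

A \emph{parity decision tree} \cite{KM} learns about its input $x$ by adaptively querying values $\langle c,x\rangle=\sum_i c_ix_i \bmod 2$, for vectors $c$ of its choice. The least number of queries that suffices to compute $f$ in the worst case is $D_\oplus(f)$. Replacing subcubes by cosets of subspaces in the definition of a certificate gives the \emph{parity certificate complexities} $C^0_\oplus(f)$ and $C^1_\oplus(f)$ (Definition~\ref{def:cert}). Our purpose is to give a simpler proof of the main theorem of Zhang and Shi.

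\begin{theorem}[Zhang and Shi \cite{ZS}]\label{thm:dc}
$D_\oplus(f)\le C^0_\oplus(f)\,C^1_\oplus(f)$.
\end{theorem}

The proof in \cite{ZS}, the only one we know of in the literature, queries one $1$-certificate after another and shows that each round shortens the certificate of a surviving $0$-input. It has three ingredients.
\begin{enumerate}
\item Certificate complexity is extended to restrictions of $f$, and is tracked from one restriction to the next.
\item By linear duality, disjoint certificates yield a dependence between their two systems of equations.
\item Row operations on the $0$-certificate turn this dependence into an equation that can be deleted.
\end{enumerate}
The argument can be compressed into an induction on $C^0_\oplus$, but that version rests on the same three ingredients.

We keep the algorithm, in essence, and use none of the three. All certificates are fixed in advance, and no restriction of $f$ is formed. The analysis is a single observation: the differences between the $1$-inputs chosen by the algorithm and one surviving $0$-input are linearly independent. The idea of comparing all rounds with one surviving $0$-input comes from the proof of~(\ref{eqn:beals}) in \cite{BBCMW}, where it produces disjoint sensitive blocks. Here disjointness is replaced by a triangular pattern of zeros, a standard device for proving independence.

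The observation also proves more. Let $\ordim(f)$ be the largest dimension of a coset that contains exactly one $0$-input. On such a coset, in suitable coordinates, $f$ is the OR function. Let $\deg_2(f)$ be the degree of $f$ as a multilinear polynomial over $\F_2$, and let $\bs_\oplus(f)$ be the parity block sensitivity of \cite{ZS} (Definition~\ref{def:bs}).

\begin{theorem}\label{thm:or}
$D_\oplus(f)\le C^1_\oplus(f)\,\ordim(f)$, and
\[\ordim(f)\le\min\{C^0_\oplus(f),\ \deg_2(f),\ \bs_\oplus(f)\}.\]
\end{theorem}

The first term of the minimum gives back Theorem~\ref{thm:dc}. The second gives $D_\oplus(f)\le C^1_\oplus(f)\deg_2(f)$, which already follows from the degree reduction method of Tsang, Wong, Xie and Zhang \cite{TWXZ}. The third gives the parity version of~(\ref{eqn:beals}), which we have not seen stated before.

\begin{corollary}\label{cor:cube}
$D_\oplus(f)\le C^1_\oplus(f)\,\bs_\oplus(f)\le\bs_\oplus(f)^3$.
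\end{corollary}

Combining the inequalities of \cite{ZS} gives the exponent $4$ in place of $3$. Theorem~\ref{thm:dc} is proved in full in Section~\ref{sec:cert}. Section~\ref{sec:bs} concerns only the two further statements.

\section{Parity certificate complexity}\label{sec:cert}

A coset of co-dimension $m$ through a point $y$ is a set $\{y+v: Av=0\}$, where $A$ is an $m\times n$ matrix of rank $m$ over $\F_2$.

\begin{definition}[\cite{ZS}]\label{def:cert}
A \emph{parity certificate} for an input $y$ is a coset through $y$ on which $f$ is constant. Let $C_\oplus(f,y)$ be the least co-dimension of such a coset. For $b\in\{0,1\}$, let $C^b_\oplus(f)$ be the maximum of $C_\oplus(f,y)$ over all $b$-inputs $y$.
\end{definition}

Thus we may fix, for every input $y$, a matrix $A_y$ with $C_\oplus(f,y)$ rows such that
\begin{equation}\label{eqn:cert}
A_yv=0\quad\Longrightarrow\quad f(y+v)=f(y).
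\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:dc}]
Call an input \emph{live} if it agrees with all answers received so far. While $f$ takes both values on the live inputs, perform a round: take the lexicographically first live $1$-input $y$, and query the rows of $A_y$. Then output the value common to all live inputs. The true input is always live, so the output is correct. A round costs at most $C^1_\oplus(f)$ queries, so it remains to bound the number of rounds by $C^0_\oplus(f)$.

Suppose the algorithm enters round $k$. Let $y_1,\dots,y_k$ be the $1$-inputs chosen in rounds $1,\dots,k$, let $z$ be a $0$-input that is live at the start of round $k$, and put $u_j=y_j+z$. If $i<j$, then $y_j$ and $z$ both agree with the answers of round $i$, so $A_{y_i}u_j=0$. Hence, for any non-empty $J\subseteq\{1,\dots,k\}$ with least element $i$, applying~(\ref{eqn:cert}) at $y_i$ gives
\begin{equation}\label{eqn:key}
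f\Bigl(z+\sum_{j\in J}u_j\Bigr)=f\Bigl(y_i+\sum_{j\in J,\ j>i}u_j\Bigr)=1.
\end{equation}
Since $f(z)=0$, applying~(\ref{eqn:cert}) at $z$ shows that $\sum_{j\in J}A_zu_j\ne0$. So $A_zu_1,\dots,A_zu_k$ are linearly independent. These vectors have at most $C^0_\oplus(f)$ coordinates, and therefore $k\le C^0_\oplus(f)$.
\end{proof}

The usual example for ordinary decision trees shows that the bound cannot be improved.

\begin{example}
Let $f=\bigwedge_{i=1}^a\bigvee_{j=1}^b x_{ij}$. Certificates that fix single bits give $C^1_\oplus(f)\le a$ and $C^0_\oplus(f)\le b$. Over $\F_2$, $f$ is a product of $a$ polynomials of degree $b$ in disjoint variables, so $\deg_2(f)=ab$. Also $D_\oplus(f)\ge\deg_2(f)$, because a function computed in depth $d$ is a sum of products of at most $d$ affine forms (see \cite{CP}). Equality thus holds in Theorem~\ref{thm:dc}.
\end{example}

\section{Parity block sensitivity}\label{sec:bs}

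We restate the definition from \cite{ZS} in terms of bases.

\begin{definition}\label{def:bs}
Let $H=x+V$ be a coset, and let $e_1,\dots,e_m$ be a basis of the subspace $V$. A \emph{sensitive block} at $x$ is a set $S\subseteq\{1,\dots,m\}$ with $f(x+\sum_{i\in S}e_i)\ne f(x)$. Let $\wbs_\oplus(f|_H,x)$ be the minimum, over all bases of $V$, of the largest number of pairwise disjoint sensitive blocks at $x$. The \emph{parity block sensitivity} $\bs_\oplus(f)$ is the maximum of $\wbs_\oplus(f|_H,x)$ over all cosets $H$ and all $x\in H$.
\end{definition}

The next observation is also used in \cite{ZS}, for the AND function.

\begin{lemma}\label{lm:isolated}
If $f$ takes some value exactly once on a coset $H$, then $\dim H\le\bs_\oplus(f)$.
\end{lemma}

\begin{proof}
At the point where that value is taken, every singleton is a sensitive block, whichever basis is used.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:or}]
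Suppose the algorithm of Section~\ref{sec:cert} enters round $k$. The vectors $u_1,\dots,u_k$ are linearly independent, and by~(\ref{eqn:key}) the only $0$-input in $z+\mathrm{span}\{u_1,\dots,u_k\}$ is $z$. So $k\le\ordim(f)$, which proves the first inequality.

For the second, let $z+V$ be a coset of dimension $m=\ordim(f)$ whose only $0$-input is $z$. By~(\ref{eqn:cert}), $A_z$ is injective on $V$, so $m\le C^0_\oplus(f)$. If $e_1,\dots,e_m$ is a basis of $V$, then
\[f\Bigl(z+\sum_{i=1}^m t_ie_i\Bigr)=1+\prod_{i=1}^m(1+t_i)\qquad\text{for all $t\in\F_2^m$}.\]
An affine substitution does not raise the degree, so $m\le\deg_2(f)$. Finally, $m\le\bs_\oplus(f)$ by Lemma~\ref{lm:isolated}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cube}]
The first inequality is contained in Theorem~\ref{thm:or}. The second follows from the bound $C_\oplus(f,x)\le\bs_\oplus(f)^2$ for all $x$. This bound is due to Zhang and Shi \cite{ZS}, following Nisan \cite{Nisan}, and we include their argument for completeness.

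Choose a basis $e_1,\dots,e_n$ of $\F_2^n$ that attains $b=\wbs_\oplus(f,x)\le\bs_\oplus(f)$. Take disjoint sensitive blocks $S_1,\dots,S_b$ at $x$, each minimal under inclusion. No sensitive block avoids their union $U$, so $x+\mathrm{span}\{e_i:i\notin U\}$ is a parity certificate for $x$, of co-dimension $|U|$. By minimality, $f$ takes the value $1-f(x)$ exactly once on $x+\mathrm{span}\{e_i:i\in S_j\}$. Lemma~\ref{lm:isolated} gives $|S_j|\le\bs_\oplus(f)$ for each $j$, and so $|U|\le\bs_\oplus(f)^2$.
\end{proof}

\end{document}
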